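\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PT}{\mathcal{PT}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title{Logarithmic Stable Pairs on Toric Surfaces and Their Equations}
\author{Claude}
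\date{Autonomous unpublished manuscript}

\begin{abstract}
Kennedy-Hunt has described proper moduli stacks of logarithmic stable pairs on a toric surface, the simplest of which is a toric stack. We give a short, direct proof of his theorem. The main point is that a transverse curve on an expansion is cut out by a single Laurent polynomial, even in families. The coefficients of this polynomial are toric coordinates on the moduli space, and properness reduces to taking a lower convex hull.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Fix a lattice polygon $\Delta$, with polarised toric surface $(X,\beta)$ and set of interior lattice points $\Delta^o$. A stable pair on $X$ need not stay transverse to the toric boundary in a limit. Maulik and Ranganathan \cite{MR} restore transversality by letting the target break into an \emph{expansion}. Kennedy-Hunt \cite{KH} studied the resulting spaces $\PT_n=\PT_n(X,\beta)$, where $n$ is the length of the cokernel of the pair. He called $\PT_0$ the \emph{logarithmic linear system}. We reprove his main theorem \cite[Theorem 0.1]{KH}.

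\subsection{Main results}
The stack $\PT_n$ classifies strongly transverse and stable pairs on expansions (Definition~\ref{def:PT}). As in \cite{MR}, the expansions are specified by a fan structure on a space of tropical curves and on its universal family. We call this a \emph{model} (Definition~\ref{def:model}).

\begin{theorem}\label{thm:main}
For each $n\geq 0$ there is a canonical model, and for $n=0$ every model refines it. The following statements hold for every model.
\begin{enumerate}[(1)]
\item $\PT_n$ is a proper logarithmic Deligne--Mumford stack, with a universal diagram
\[
\begin{tikzcd}
\mathcal X_n \arrow[d,"\varpi_n"'] \arrow[r,"\pi_X"] & X\\
\PT_n \arrow[r,"\mathrm{ev}"] & \Hilb^{\log}_\beta(\partial X).
\end{tikzcd}
\]
\item The morphism $\varpi_n$ is flat and logarithmically smooth, and its fibres are reduced surfaces.
\item There is a universal stable pair $s\colon\cO_{\mathcal X_n}\to F$. Its kernel is the ideal of a flat family $\mathcal Z_n$ of strongly transverse curves. On the fibre over any point $p$,
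\[
\chi(\cO_{\mathcal Z_{n,p}})=1-|\Delta^o|,\qquad \chi(F_p)=1-|\Delta^o|+n.
\]
\item $\PT_0$ is a toric stack.
\end{enumerate}
\end{theorem}

The formulation departs from \cite{KH} in two places. First, the Euler characteristic is printed there as $2-2|\Delta^o|+n$. A line in $\mathbb P^2$ shows that this is a slip, and (3) gives the correct values.

Second, for $n>0$ the construction in \cite[Section 4.1]{KH} subdivides a fan along the locus where marked points collide. This does not in general single out a model, so we treat all models at once. The text of \cite{KH} also asserts that there is a terminal model. We prove this for $n=0$; Example~\ref{ex:noterminal} shows that it can fail for $n=2$.

The proof has three steps.
\begin{enumerate}[(1)]
\item Glue the equations of a curve on the components of an expansion into one polynomial. Its coefficients exhibit $\PT_0$ as a toric stack.
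\item Replace a stable pair by a curve together with a finite subscheme.
\item Read off the limit of a one-parameter family from the valuations of the coefficients and of the points.
\end{enumerate}

\subsection{Conventions}
We work over $\CC$. Conditions on fibres are imposed at geometric points. Fans are finite and rational, with strictly convex cones, and \emph{interior} means relative interior. A toric stack is given by a fan with compatible finite index sublattices on its cones \cite{GM}. The lattice containing $\Delta$ is $M$ and its dual is $N$. We put $A=\Delta\cap M$ and $T=\Spec\CC[M]$, with characters $x^m$.

\subsection{Relation to other work}
The proof in \cite{KH} builds $\PT_0$ from the secondary fan \cite{GKZ} by semistable reduction. It identifies the points of this stack using the moduli of stable toric varieties \cite{AM} and a computation of stabilisers. Deformation theory and Zariski's main theorem then compare the result with the spaces of \cite{MR}, from which properness for $n>0$ is inherited. Properness of general logarithmic Quot spaces is proved in \cite{Quot,KHR}. We use none of these moduli theorems.

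The moduli problem is that of \cite{MR,KH}, and several ideas below are borrowed. Equations with invertible corner coefficients, glued over a subdivision of $\Delta$, are familiar from Viro's patchworking and from Alexeev's stable toric pairs \cite{Ale}. Finding limits by tropicalisation is Tevelev's method \cite{Tev}, as used in \cite{MR}. The passage from pairs to subschemes is due to Pandharipande and Thomas \cite[Appendix B]{PT}. The tautological section comes from \cite[Appendix A]{KT}. Both appear in \cite{KH}.

Our canonical model places a copy of the fan of $X$ at each marked point. Di Rocco and Schaffler \cite{DS} relate such arrangements to fibre polytopes, and Mok's grid expansions \cite{Mok} are similar. For points on $\mathbb P^1$ the toric stack is obtained in \cite{AS} by weighted blow-ups, and Ranganathan's appendix there outlines an approach by Chow quotients.

\section{Tropical curves and their moduli fans}

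This section is purely polyhedral. We define models and construct the canonical one.

\subsection{Tropical curves}
Let $V$ be the space of functions $A\to\RR$ modulo constants. When a representative is needed we take the one vanishing at a fixed point of $A$. For $\varphi\in V$ and $u\in N_\RR$ put
\[
h_\varphi(u)=\min_{m\in A}\big(\varphi(m)+\langle m,u\rangle\big),
\]
and let $A_u(\varphi)$ be the set of $m$ attaining the minimum. The polytopes $\conv A_u(\varphi)$ form a subdivision $\Delta_\varphi$ of $\Delta$, whose vertices we call \emph{corners}. It is dual to the \emph{tropical curve} $\Gamma_\varphi=\{u:|A_u(\varphi)|\geq2\}$. The curve $\Gamma_0$ is the union of the rays of the fan of $X$.

Call $\psi\in V$ \emph{convex} if it agrees on $A$ with its lower convex hull. In that case $A_u(\psi)$ contains every lattice point of $\conv A_u(\psi)$. Every $\varphi$ decomposes uniquely as
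\begin{equation}\label{eq:hull}
\varphi=\psi+r,\qquad \psi\text{ convex},\quad r\geq0,\quad r=0\text{ at the corners of }\Delta_\psi .
\end{equation}
Indeed these conditions say exactly that $\psi$ is the lower convex hull of $\varphi$. We then have $A_u(\varphi)=A_u(\psi)\smallsetminus\operatorname{supp}(r)$. The same holds if $\varphi$ may take the value $+\infty$ away from the vertices of $\Delta$.

\subsection{Models}
The symmetric group $S_n$ acts on the space of marked tropical curves
\[
\Omega_n=\{w=(\psi,p_1,\dots,p_n)\in V\times N_\RR^n:\ \psi\text{ is convex and }p_i\in\Gamma_\psi\}.
\]
Consider a fan $\Sigma$ with support $\Omega_n$ and a fan $\Sigma^+$ in $V\times N_\RR^n\times N_\RR$, such that every cone of $\Sigma^+$ projects onto a cone of $\Sigma$. The slices $c_w=\{u:(w,u)\in c\}$, for $c\in\Sigma^+$, form a polyhedral complex $\mathfrak P_w$ in $N_\RR$.

If $w$ is interior to $\sigma\in\Sigma$, the cells of $\mathfrak P_w$ correspond to the cones projecting onto $\sigma$. We call these cones the \emph{cells over} $\sigma$, and speak of vertices and edges accordingly. A vertex is the graph of a linear map $v\colon\sigma\to N_\RR$.

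\begin{lemma}\label{lem:min}
Let $c$ be a cell over $\sigma$, and let $m\in M$ be non-negative on the recession cone $c_0$. There is a vertex $v\subset c$ over $\sigma$ with $\min_{u\in c_w}\langle m,u\rangle=\langle m,v(w)\rangle$ for all $w\in\sigma$. In particular, for any $w\in\sigma$ every vertex of $c_w$ has the form $v(w)$.
\end{lemma}

\begin{proof}
Choose $v$ attaining the minimum at one interior point $w'$. Given $(w,u)\in c$, take $\epsilon>0$ with $w''=w'-\epsilon w\in\sigma$. The point $\epsilon(w,u)+(w'',v(w''))$ of $c$ lies over $w'$, so $\epsilon\langle m,u-v(w)\rangle\geq0$. For the last claim, choose $m$ minimised on $c_w$ only at the given vertex.
\end{proof}

\begin{definition}\label{def:model}
A \emph{model} consists of $S_n$-invariant fans $\Sigma,\Sigma^+$ as above and, for each $\sigma\in\Sigma$, a finite index subgroup $L_\sigma$ of the integral points in the span of $\sigma$. The $L_\sigma$ must be compatible with faces and with $S_n$, and we require:
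\begin{enumerate}[(a)]
\item $h_\psi(u)$ and $h_0(u)$ are linear on each cone of $\Sigma^+$;
\item the support of $\mathfrak P_w$ contains $\Gamma_\psi\cup\Gamma_0$, and each $p_i$ is a vertex of $\mathfrak P_w$;
\item every vertex over $\sigma$ maps $L_\sigma$ into $N$.
\end{enumerate}
One model \emph{refines} another if its cones and lattices are contained in those of the other.
\end{definition}

Thus $\mathfrak P_w$ may subdivide the whole plane, or it may be a graph as in \cite{MR}. We note three consequences of the definition.

By (a), each $\psi(m)+\langle m,u\rangle-h_\psi(u)$ is linear and non-negative on a cell $c$. So $A_u(\psi)$ takes a constant value $A_c$ on the interior of $c$, and $A_u(0)$ is constant there too.

By (b), the subdivision $\Delta_\psi$ therefore takes a constant value $\Delta_\sigma$ on the interior of $\sigma$. If $\tau$ is a face of $\sigma$ then corners of $\Delta_\tau$ are corners of $\Delta_\sigma$, since being the only minimiser at some $u$ is an open condition.

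Each $p_i$ is one of the finitely many vertices over $\sigma$, and we put $n_v=|\{i:p_i=v\}|$. A permutation $g$ preserving $\sigma$ fixes an interior point, by averaging. Hence $p_{g(i)}$ and $p_i$ are the same vertex, and $g$ is the identity on $\sigma$.

\subsection{The canonical model}
We use the following theorem of Billera and Sturmfels \cite{BS}. Let $\pi$ be a rational linear projection of a rational polytope $\Pi$. To a linear functional $\lambda$ associate the set of faces of $\Pi$ which are the minimum locus of $\lambda+\pi^\star u$ for some $u$. Then the functionals with a given set of faces form the interior of a rational polyhedral cone, and these cones form the normal fan of a polytope, the \emph{fibre polytope}.

\begin{construction}\label{cons:can}
For $w=(\varphi,p_1,\dots,p_n)\in V\times N_\RR^n$, give $u\in N_\RR$ the \emph{label}
\[
\big(A_u(\varphi),\,A_u(0),\,A_{u-p_1}(0),\dots,A_{u-p_n}(0)\big).
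\]
The \emph{type} of $w$ is the set of labels that occur. Let $\Pi$ be the product of $\Delta^{n+1}$ with the simplex whose vertices are indexed by $A$, and let $\pi\colon\Pi\to(n+2)\Delta$ be the sum map. The label is the face of $\Pi$ minimising $(\varphi,0,-p_1,\dots,-p_n)+\pi^\star u$. So the types are the interiors of the cones of a complete fan. Its cones are strictly convex, because the label $(A,\dots,A)$ occurs only for $w=0$.

The set $\Omega_n$ is closed, and membership of it depends only on the type. It therefore supports a subfan $\Sigma$. Let $\Sigma^+$ be the subdivision of the $\sigma\times N_\RR$ according to labels. By the definition of type, each cone of $\Sigma^+$ projects onto a cone of $\Sigma$. Conditions (a) and (b) hold, since $\mathfrak P_w$ is the subdivision of the plane by $\Gamma_\psi$, $\Gamma_0$ and the translates $p_i+\Gamma_0$.

Let $L_\sigma$ consist of the integral points at which all vertices over $\sigma$ are integral. Every cell over a face $\tau$ is a face of a cell over $\sigma$. By Lemma~\ref{lem:min}, the vertices over $\tau$ are then the restrictions of those over $\sigma$. So the lattices are compatible, and we have defined the \emph{canonical model}.
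\end{construction}

\begin{lemma}\label{lem:terminal}
For any model, forgetting the marked points sends its cones and lattices into those of the canonical model for $n=0$.
\end{lemma}

\begin{proof}
The label $(A_u(\psi),A_u(0))$ is constant on the interior of each cell. By (b), the vertices of the subdivision cut out by $\Gamma_\psi\cup\Gamma_0$ are therefore vertices of $\mathfrak P_w$. They are the points whose label $(B,B')$ has $\conv B+\conv B'$ two dimensional. Every other label occurs next to such a vertex and is determined by the label there. So the type of $\psi$ is constant on the interior of $\sigma$. The claim about lattices follows from (c).
\end{proof}

\section{Curves on expansions and the logarithmic linear system}

Fix a model. We construct its expansions and find the equations of the curves on them.

\subsection{Expansions}
Let $U_\sigma$ be the affine toric variety of $(\sigma,L_\sigma)$, with torus $T_\sigma$ and characters $z^q$. Let $X_\sigma$ be the toric variety given by the cones of $\Sigma^+$ inside $\sigma\times N_\RR$ and the lattice $L_\sigma\times N$. It maps to $U_\sigma$, and by (a) it maps to $X$.

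\begin{lemma}\label{lem:flat}
The morphism $X_\sigma\to U_\sigma$ is flat and logarithmically smooth, with reduced fibres.
\end{lemma}

\begin{proof}
A dominant toric morphism is logarithmically smooth in characteristic zero. Over the open set given by a face $\tau$, our morphism is the product of $X_\tau\to U_\tau$ with a torus. So it suffices to consider the affine chart of a cell $c$ over $\sigma$.

By Lemma~\ref{lem:min}, the ring of this chart is free over $\CC[U_\sigma]$. A basis is $y_m=z^{-\langle m,v\rangle}x^m$, where $m\in M$ is non-negative on $c_0$ and $v$ is a vertex minimising $m$. Since $y_m^k=y_{km}$, the $M$-graded ring of a fibre has no homogeneous nilpotents. It is therefore reduced.
\end{proof}

An \emph{expansion} is a fibre $X_b$. Replacing $\sigma$ by a face, we may always assume that $b$ is the fixed point of $U_\sigma$. Then $X_b$ is a union of $T$-orbits $O_c$, one for each cell over $\sigma$. Its components are the toric surfaces $X_v=\overline{O_v}$.

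The chart of a vertex $v$ is $U_\sigma\times T$, with coordinates $z^{-\langle m,v\rangle}x^m$, and this identifies $O_v$ with $T$. We write $X_\sigma^o$ for the union of the charts of all vertices over $\sigma$ and its faces. A bounded edge of lattice length $\ell$ has chart $\{yy'=z^\ell\}\times\mathbb G_m$. An unbounded edge has chart $U_\sigma\times\mathbb A^1\times\mathbb G_m$.

\begin{construction}
Glue the cones of $\Sigma$ along face inclusions and along the isomorphisms induced by $S_n$. No cone acquires an automorphism, so the result is a finite cone space. Cone stacks are equivalent to Artin fans, with $\sigma$ corresponding to $[U_\sigma/T_\sigma]$ \cite[Theorem 6.11]{CCUW}. We obtain a quasi-separated logarithmic algebraic stack $\Exp$ of finite type. It has an \'etale cover by the $[U_\sigma/T_\sigma]$, and its stabilisers are the tori $T_\sigma$. The $[X_\sigma/T_\sigma]$ glue in the same way to a family $\mathcal X\to\Exp$ with a map to $X$.
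\end{construction}

\subsection{The equation of a curve}
A \emph{curve} in $X_b$ is a proper subscheme of pure dimension one without embedded points.

\begin{definition}
A curve $C\subset X_b$ is \emph{strongly transverse} if it misses the zero dimensional orbits and $I_C\otimes\cO_{O_e}\to\cO_{O_e}$ is injective for every edge $e$. It is moreover \emph{stable} if each $C\cap O_e$ has length $|A_e|-1$.
\end{definition}

The first condition is that of \cite[Section 0.2]{MR}. It says that \emph{$C$ is a Cartier divisor containing no orbit}. Indeed it makes $I_C\otimes\cO_{O_e}$ an ideal on a smooth curve. By Nakayama's lemma $I_C$ is then locally generated along $O_e$ by one function, which is not identically zero on $O_e$. On the smooth surfaces $O_v$ every curve is Cartier. The converse is clear.

\begin{construction}
By (a), the monomials $s_m=z^{\psi(m)}x^m$ for $m\in A$ generate a line bundle on $X_\sigma$. The section $s_m$ is invertible along $O_c$ if $m\in A_c$, and vanishes on $O_c$ otherwise. Let
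\[
P_\sigma\subset U_\sigma\times\mathbb P(\CC^A)
\]
be the set of $(b,[a_m])$ with $a_m\neq0$ at all corners of $\Delta_\tau$, where $\tau$ is the face whose orbit contains $b$. It is open, because passing to a face only removes corners. Let $\mathcal C\subset X_\sigma\times_{U_\sigma}P_\sigma$ be the zero scheme of $\sum a_ms_m$.
\end{construction}

\begin{proposition}\label{prop:equation}
The scheme $P_\sigma$, with universal family $\mathcal C$, represents flat proper families of strongly transverse and stable curves in $X_\sigma/U_\sigma$. Each such curve has $\chi(\cO_C)=1-|\Delta^o|$.
\end{proposition}

\begin{proof}
\textbf{Step 1: $\mathcal C$ is such a family.}
On $O_c$ the equation is $\sum_{m\in A_c}a_mx^m$, and its corner coefficients are non-zero. So it vanishes identically on no orbit, and it has $|A_e|-1$ zeros on $O_e$. In particular $\mathcal C$ is a relative Cartier divisor, hence flat.

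For properness, let $W\to U_\sigma$ be the proper toric morphism given by the domains of linearity of $h_\psi(u)$ on $\sigma\times N_\RR$. The equation is pulled back from $W$. It has no zeros on an orbit whose cone has a single minimiser, since that minimiser is a corner. The remaining cones form a subfan with support $\{u\in\Gamma_\psi\}$. By (a) and (b) this subfan is subdivided by cones of $\Sigma^+$, so $X_\sigma\to W$ is proper over the corresponding open set. Hence $\mathcal C$ is proper over $P_\sigma$.

The scheme $P_\sigma$ is irreducible and the general fibre of $\mathcal C$ is a member of $|\beta|$. So every fibre has $\chi(\cO_C)=\chi(\cO_X)-\chi(\cO_X(-\beta))=1-|\Delta^o|$.

\smallskip\noindent\textbf{Step 2: equations on one expansion.}
Let $R$ be a local Artinian $\CC$-algebra, and let $C\subset X_b\times\Spec R$ be a flat deformation of a strongly transverse and stable curve. We claim that $C$ is induced by a unique $R$-point of the fibre of $P_\sigma$ over $b$.

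Fix a vertex $v$. Remove the fixed points from $X_v$ and compactify what remains to a smooth toric surface. The restriction of $C$ to $X_v$ is a relative Cartier divisor on this surface. By (b), every side of $\conv A_v$ is dual to an edge at $v$. So stability says that this divisor and the line bundle of $\conv A_v$ have the same degree on every boundary curve. On a smooth complete toric surface these degrees determine a line bundle, and $H^1(\cO)=0$. Hence $C$ is cut out on $X_v$ by a polynomial
\[
f_v=\sum_{m\in A_v}a_{v,m}x^m,\qquad a_{v,m}\in R,
\]
which is unique up to $R^\times$. Its corner coefficients are units, because $C$ misses the fixed points.

Suppose an edge $e$ joins $v$ and $v'$. The truncations of $f_v$ and $f_{v'}$ to $A_e$ define the same subscheme of $O_e\times\Spec R$, and their extreme coefficients are units. They are therefore proportional. Following an edge of $\Gamma_\psi$ through the vertices which subdivide it, we see that the polynomials on two adjacent polygons of $\Delta_\sigma$ are proportional along the common side.

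Each oriented side in $\Delta_\sigma$ thus has a well defined ratio of end coefficients in $R^\times$. These ratios multiply to $1$ around every polygon. Since $\Delta$ is simply connected, we can rescale the $f_v$ so that they agree at all corners, and hence along all sides. They are then the truncations of one polynomial $\sum_{m\in A}a_mx^m$. It is unique up to $R^\times$, because $\Delta$ is connected and the $A_v$ cover $A$.

A local equation of $C$ now differs from $\sum a_ms_m$ by a unit on each component. Two such units agree on a double curve $O_e\times\Spec R$, since the equations are non-zero-divisors there. So the units glue, and the claim follows.

\smallskip\noindent\textbf{Step 3: families.}
The Hilbert functor $\Hilb(X_\sigma/U_\sigma)$ of flat proper subschemes is an algebraic space, locally of finite type \cite{Art}. Step 1 gives a morphism $P_\sigma\to\Hilb(X_\sigma/U_\sigma)$. By Step 2 it is injective on points, its image is the set of strongly transverse and stable curves, and it is \'etale on each fibre over $U_\sigma$. As $P_\sigma$ is flat over $U_\sigma$, it is \'etale by the fibrewise criterion for flatness. It is therefore an open immersion.
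\end{proof}

\subsection{The toric stack}
Take $n=0$, and let $\PT_0$ be the stack of flat proper families of strongly transverse and stable curves in $\mathcal X/\Exp$. By Proposition~\ref{prop:equation} it is the union of the open substacks $[P_\sigma/T_\sigma]$.

\begin{proposition}\label{prop:toric}
The stack $\PT_0$ is toric. Its fan is the complete fan in $V$ with cones $\sigma+\RR_{\geq0}^J$ and lattices $L_\sigma\oplus\ZZ^J$, where $\sigma\in\Sigma$ and $J\subset A$ contains no corner of $\Delta_\sigma$.
\end{proposition}

\begin{proof}
By definition $P_\sigma$ is the toric variety with cones $\tau\times\RR^J_{\geq0}$, where $\tau$ is a face of $\sigma$ and $J$ contains no corner of $\Delta_\tau$. The coefficients $[a_mz^{\psi(m)}]$ identify the quotient of its dense torus by $T_\sigma$ with the dense torus of $|\beta|$. On cocharacters this quotient is $(\psi,r)\mapsto\psi+r$. By \eqref{eq:hull} this map is injective on each cone, and as $(\sigma,J)$ varies the images of the interiors partition $V$. So the images form a complete fan, and the $[P_\sigma/T_\sigma]$ are the quotient presentations of its toric stack.
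\end{proof}

\begin{remark}\label{rem:fan}
The type of $\varphi=\psi+r$ carries the same information as the type of $\psi$ together with the support of $r$. So for the canonical model the cones above are the types of functions in $V$. They record the secondary cone of $\varphi$ and the position of $\Gamma_\varphi$ relative to $\Gamma_0$, which is the fan $|\Delta|$ of \cite{KH}. The lattice points are the integral $\varphi$ for which $\Gamma_\varphi\cup\Gamma_0$ has integral vertices.
\end{remark}

\subsection{Evaluation}\label{sec:ev}
Let $\delta$ be a side of $\Delta$, of lattice length $k$. The description in Remark~\ref{rem:fan}, applied to the segment $\delta$, defines a toric stack $\mathcal P_\delta$. Its cones are the types of functions on $\delta\cap M$, and its lattice points are the integral functions whose tropical curve, now a finite set, is integral. This is the logarithmic Hilbert scheme of $k$ points on $\mathbb P^1$. As in \cite{KH} we set $\Hilb^{\log}_\beta(\partial X)=\prod_\delta\mathcal P_\delta$.

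Let $\nu$ be the inward normal of $\delta$. For $t\gg0$, the label of $u+t\nu$ is the label of $u\bmod\nu$ for the function $\varphi|_\delta$. So the labels of $\varphi|_\delta$ are exactly the labels of $\varphi$ with both entries inside $\delta$, and restriction to $\delta$ sends cones into cones. It respects lattices, since each point of $\Gamma_{\varphi|_\delta}$ is the image of a vertex of $\Gamma_\varphi$. For the canonical model we obtain a toric morphism
\[
\mathrm{ev}\colon\PT_0\to\Hilb^{\log}_\beta(\partial X).
\]
It truncates the equation to the sides of $\Delta$, which is to say that it intersects the curve with the boundary.

\section{Spaces of stable pairs}

We return to arbitrary $n$. A \emph{stable pair} on $X_b$ is a map $s\colon\cO_{X_b}\to F$ with finite cokernel, where $F$ is pure of dimension one and has proper support.

\begin{definition}\label{def:PT}
A stable pair is \emph{strongly transverse and stable} if the curve defined by $\ker s$ is so, and $\operatorname{coker}s$ is supported on the orbits $O_v$, with length $n_v$ on $O_v$.

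An object of $\PT_n$ over $S$ is a morphism $S\to\Exp$ together with a map $s\colon\cO\to F$ on the pullback $\mathcal X_S$. Here $F$ is finitely presented and flat over $S$ with proper support, and every fibre of $s$ is a strongly transverse and stable pair.
\end{definition}

\subsection{Pairs as points on curves}
Let $H_\sigma\subset\Hilb^n(X_\sigma^o/U_\sigma)$ be the locus of subschemes having length $n_v$ on each orbit $O_v$ of their fibre.

This locus is open. To see this we may work near a point of $H_\sigma$ above the fixed point of $U_\sigma$. There the universal subscheme splits \'etale locally into pieces of degree $n_v$, each inside the chart of its vertex $v$. Over the orbit of a face $\tau$, that chart meets a fibre in the orbit of $v|_\tau$. So the lengths remain correct nearby.

The same splitting identifies $H_\sigma$ \'etale locally with $U_\sigma\times\prod_v\Hilb^{n_v}(T)$. This is smooth over $U_\sigma$ of relative dimension $2n$ \cite{Fog}. Also $H_\sigma$ is of finite type, since over each of the finitely many orbits of $U_\sigma$ it is the product of that orbit with Hilbert schemes of points of $T$.

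\begin{lemma}\label{lem:pairs}
Objects of $\PT_n$ over $S\to U_\sigma$ correspond to pairs $(C,Y)\in P_\sigma(S)\times H_\sigma(S)$ with $Y\subset C$. Under this correspondence $\ker s$ is the ideal of $C$.
\end{lemma}

\begin{proof}
Given $(F,s)$, let $C$ be defined by the zeroth Fitting ideal of $F$. Away from the support of $\operatorname{coker}s$ we have $F=\cO_C$, which is flat with Cartier fibres. On the smooth part $X^o_\sigma\times_{U_\sigma}S$, the fibres of $F$ have projective dimension at most one. There $F$ is locally the cokernel of a square matrix whose determinant is non-zero on each fibre. These two open sets cover, so $C$ is a relative Cartier divisor.

On each fibre $\cO_C\to F$ is an isomorphism away from finitely many points, hence injective. As $F$ is flat, $\cO_C\to F$ is injective. So $\ker s=I_C$, and $C\in P_\sigma(S)$ by Proposition~\ref{prop:equation}.

The fibres of $C$ are Gorenstein curves. On such a curve a pure one dimensional sheaf $G$ is reflexive and has $\mathcal Ext^i(G,\cO)=0$ for $i>0$. By base change for $\mathcal Ext$ \cite[Section 1]{AK}, the functor $G\mapsto G^\vee=\mathcal Hom(G,\cO_C)$ is thus an involution on flat families of such sheaves, and it commutes with base change. It exchanges $\cO_C\to F$ with a fibrewise injection $F^\vee\to\cO_C$, that is, with the ideal of a finite flat subscheme $Y\subset C$. On fibres $\cO_Y=\mathcal Ext^1(\operatorname{coker}s,\cO_C)$, which has the same length as $\operatorname{coker}s$ at every point.
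\end{proof}

In particular our two definitions of $\PT_0$ agree. Let $\PT_n^o$ be the part of $\PT_n$ over the open point of $\Exp$. It parametrises pairs $(f,Y)$, where $f$ is a Laurent polynomial up to scale with Newton polygon $\Delta$, and $Y\subset\{f=0\}\subset T$ has length $n$.

\begin{lemma}\label{lem:dense}
The morphism $\PT_n\to\Exp$ is representable, separated and of finite type, and $\PT_n^o$ is dense in $\PT_n$.
\end{lemma}

\begin{proof}
The restriction of $\sum a_ms_m$ to $Y$ is a section of a rank $n$ vector bundle on $P_\sigma\times_{U_\sigma}H_\sigma$. By Lemma~\ref{lem:pairs} its zero locus is $\PT_n\times_{\Exp}U_\sigma$. This proves the first claim. It also shows that every component of the zero locus has dimension at least $\dim P_\sigma+n$.

The subschemes of length $k$ supported at one point of a smooth surface form a variety of dimension $k-1$ \cite{Bri}. Each point of $Y$ moves on a curve, so the fibres over $P_\sigma$ have dimension at most $n$. Every component therefore dominates $P_\sigma$.
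\end{proof}

\subsection{Limits}
We use the valuative criterion in the following form \cite[Tags 0E95 and 0CQM]{Stacks}. Let $\mathcal Y$ be a quasi-separated algebraic stack of finite type with a dense open substack $\mathcal Y^o$. Let $R$ range over discrete valuation rings, with fraction field $K$. Then $\mathcal Y$ is proper if, for every $K$-point of $\mathcal Y^o$, any two extensions over $R$ are uniquely isomorphic and an extension exists over some discrete valuation ring dominating $R$.

\begin{proposition}\label{prop:proper}
The stack $\PT_n$ is proper and Deligne--Mumford.
\end{proposition}

\begin{proof}
Let $t$ be a uniformiser of $R$. A morphism $\Spec R\to\Exp$ which sends the generic point to the open point is the same as a logarithmic morphism from $\Spec R$ with its divisorial structure. By the functor of points of an Artin fan \cite[Section 6]{CCUW}, such morphisms are classified up to unique isomorphism by the lattice points of the cone space. These are the points
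\[
w=(\psi,p_1,\dots,p_n)\in L_\sigma,\qquad w\text{ interior to some }\sigma,
\]
taken modulo $S_n$. The morphism attached to $w$ is $z^q\mapsto t^{q(w)}$.

Let $(f,Y)$ be a $K$-point of $\PT_n^o$, with $f=\sum c_mx^m$. Assume for now that the support of $Y$ is $K$-rational, and list it with multiplicity as $y_1,\dots,y_n\in T(K)$. We determine the $w$ over which $(f,Y)$ extends.

\emph{The curve.} It extends to an $R$-point of $P_\sigma$ exactly when $f$ is proportional to $\sum a_mt^{\psi(m)}x^m$, with all $a_m\in R$ and with units at the corners of $\Delta_\psi$. By \eqref{eq:hull} this means that
\begin{equation}\label{eq:curve}
\psi\text{ is the lower convex hull of }m\mapsto\val(c_m).
\end{equation}

\emph{The points.} The point $y_i$ extends to the chart of $v$ exactly when $\val(y_i)=v(w)$ in $N$. So the closure of $Y$ is an $R$-point of $H_\sigma$ exactly when
\begin{equation}\label{eq:points}
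(p_1,\dots,p_n)=(\val(y_1),\dots,\val(y_n))\text{ up to order}.
\end{equation}

If both conditions hold then the closure of $Y$ lies in the extended curve, and Lemma~\ref{lem:pairs} gives an extension. It is the only one over $w$, since a flat subscheme is the closure of its generic fibre.

Conditions \eqref{eq:curve} and \eqref{eq:points} determine $w$ modulo $S_n$. Extending $R$ multiplies $w$ by the ramification index, so $w$ is also unique without our assumption on $Y$. This proves uniqueness.

For existence, make the support of $Y$ rational and define $w$ by \eqref{eq:curve} and \eqref{eq:points}. Since $f(y_i)=0$, at least two terms of $f(y_i)$ have the least valuation, so $p_i\in\Gamma_\psi$. Thus $w$ is a rational point of $\Omega_n$. After a ramified extension of $R$ it is a lattice point.

Hence $\PT_n$ is proper. Its stabilisers are then proper subgroups of the tori $T_\sigma$, in the sense of being proper over $\CC$, so they are finite. In characteristic zero this makes $\PT_n$ Deligne--Mumford.
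\end{proof}

\section{The main theorem and the comparison of models}

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{proof}
The canonical model is Construction~\ref{cons:can}. For $n=0$ every model refines it, by Lemma~\ref{lem:terminal}.

Now fix any model. The stack $\PT_n$ is proper and Deligne--Mumford by Proposition~\ref{prop:proper}. Pull back the logarithmic structure and the family $\mathcal X$ from $\Exp$ to obtain $\varpi_n$ and $\pi_X$. By Lemma~\ref{lem:terminal}, each $\sigma$ maps to a cone $\sigma_0$ of the canonical model for $n=0$, and $P_\sigma=P_{\sigma_0}\times_{U_{\sigma_0}}U_\sigma$. Keeping only the equation of the curve thus maps $\PT_n$ to the canonical $\PT_0$. Composing with the morphism of Section~\ref{sec:ev} defines $\mathrm{ev}$. This proves (1).

Part (2) is Lemma~\ref{lem:flat}. The universal pair exists by Definition~\ref{def:PT}. Its kernel and $\chi(\cO_{\mathcal Z_{n,p}})$ are given by Lemma~\ref{lem:pairs} and Proposition~\ref{prop:equation}. The cokernel has length $n$ on each fibre, which gives $\chi(F_p)$ and proves (3). Part (4) is Proposition~\ref{prop:toric}.
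\end{proof}

\begin{remark}
One may enlarge the logarithmic structure by pulling back the whole toric boundary of $P_\sigma$, including the divisors $a_m=0$. This is the convention of \cite{KH}. The theorem is unaffected, because logarithmic smoothness is preserved by base change. The fans of \cite{KH} also allow marked points on $\Gamma_0\smallsetminus\Gamma_\psi$. The curve misses the corresponding components, so those cones carry no pairs.
\end{remark}

\subsection{Models with marked points}
We finish with the example announced in the introduction. It is not used in the proof.

\begin{example}\label{ex:noterminal}
Take $\Delta=[0,2]\times[0,1]$ and $n=2$. The curve $\Gamma_\psi$ has two rays pointing upwards. Their abscissae $\alpha_1\leq\alpha_2$ are linear in $\psi$. Place $p_i=(\alpha_i,\gamma_i)$ far up these rays, and put $\epsilon=\alpha_2-\alpha_1$ and $\eta=\gamma_2-\gamma_1$.

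Near a general point of the locus $\epsilon=\eta=0$, any model subdivides the half plane $\{(\epsilon,\eta):\epsilon\geq0\}$ into convex cones. The origin is one of them, because the condition $p_1=p_2$ is constant on the interiors of cones. So the subdivision must contain a ray with $\epsilon>0$, although no marked points collide there.

In the canonical model the only such ray is $\eta=0$, where the horizontal lines through $p_1$ and $p_2$ coincide. Now repeat Construction~\ref{cons:can} with the last two factors of $\Pi$ replaced by a parallelogram with normals $\pm(0,1)$ and $\pm(1,1)$. This gives a second model, whose only such ray is $\eta=\epsilon$. No model is refined by both.
\end{example}

\end{document}
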